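\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
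\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trans}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{The dimension of the transvection group of a quandle variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a quandle variety of dimension $n$ in characteristic $0$.
Takahashi proved that its transvection group $\Trans(Q)$ is algebraic
if $Q$ is normal and has an open orbit.
Assuming only an open orbit, we prove the optimal bound
$\dim\Trans(Q)\leq n(n+1)/2$.
We also classify the open orbit whenever $\dim\Trans(Q)\geq n(n-1)/2+3$:
up to a double cover, it is the quandle of reflections of a quadratic form
or of transvections of an alternating form.

For an arbitrary quandle variety, the same bound holds for the commutator
subgroup of the inner automorphism group.
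In positive characteristic there is no bound, even for connected quandle surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric spaces and groups of large dimension}

Throughout the paper we write
\[
\Delta(n):=n(n+1)/2.
\]
The isometry group of a connected Riemannian manifold of dimension $n$
has dimension at most $\Delta(n)$.
Equality holds only for Euclidean and hyperbolic spaces, spheres and real projective spaces.
Wang \cite{Wang} showed that, for $n\neq 4$, no dimension strictly between
$\Delta(n-1)+1$ and $\Delta(n)$ occurs (see \cite[II.3]{Kobayashi}).

The first of these statements survives without a metric.
Loos \cite{Loos} described a symmetric space by the operation $x\rhd y=s_x(y)$,
where $s_x$ is the symmetry at $x$.
In the theory of regular $s$-manifolds \cite{Kowalski}, $s_x$ need not be an involution,
but $T_xs_x-1$ is required to be invertible.
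The group generated by the products $s_xs_y^{-1}$ then has a Lie algebra
of the form $\fm+[\fm,\fm]$ with $\dim\fm=n$,
so its dimension is again at most $\Delta(n)$.

The same number occurs in finite group theory.
By a theorem of Vaughan-Lee \cite{VL}, a finite $p$-group whose conjugacy classes have
at most $p^b$ elements has a commutator subgroup of order at most $p^{\Delta(b)}$.

\subsection{Quandle varieties}

Dropping the condition on $T_xs_x$ leads to the quandles of Joyce \cite{Joyce}
and Matveev \cite{Matveev}.
Takahashi \cite{T1} introduced quandle varieties,
which are irreducible varieties with a regular quandle operation.
The symmetries $s_q$ of such a variety $Q$ generate the inner automorphism group $\Inn(Q)$,
and the products $s_qs_r^{-1}$ generate the transvection group $\Trans(Q)$.
The core of his main theorem is as follows.

\begin{theorem}[{\cite[Theorem 4.1]{T1}}]\label{thm_T}
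Let $Q$ be a normal quandle variety with an open orbit,
over an algebraically closed field of characteristic $0$.
Then $G=\Trans(Q)$ is a connected algebraic group acting regularly on $Q$.
The orbit of $q$ is $G/G_q$ with the operation $xG_q\rhd yG_q=x\varphi(x^{-1}y)G_q$,
where $\varphi$ is conjugation by $s_q$.
\end{theorem}

Ishikawa proved an analogue for transitive smooth quandles; see \cite[Theorem 2.9]{T2}.
Theorem \ref{thm_T} does not say how large $G$ can be.
Its proof embeds $G$ in a bundle over a power of $Q$,
from which one can read off an estimate of order $(\dim Q)^3$.
The argument for regular $s$-manifolds breaks down when $1$ is an eigenvalue of $T_qs_q$.
For the quandle of symplectic transvections, for instance,
the natural candidate for $\fm$ is a proper subalgebra of $\Lie G$.

\subsection{Results}

We show that the classical bound holds nevertheless,
and we determine the quandles which come close to it.
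They are built from a vector space $V$ with a bilinear form $B$, which may be degenerate:
\begin{itemize}
\item
for $B$ symmetric, $X(V)=\{v\mid B(v,v)=1\}$ with $v\rhd w=2B(v,w)v-w$;
\item
for $B$ alternating, $X(V)=\{v\mid B(v,\cdot)\neq 0\}$ with $v\rhd w=w+B(v,w)v$.
\end{itemize}

\begin{theorem}[See Theorem \ref{thm_main}]
Let $Q$ be any quandle variety of dimension $n$
over an algebraically closed field of characteristic $0$.

(1) If all orbits have dimension at most $d$, then the commutator subgroup of $\Inn(Q)$
is a connected algebraic group of dimension at most $\Delta(d)$.

(2) If $Q$ has an open orbit $O$, then $\dim\Trans(Q)\leq\Delta(n)$,
and the products of $n$ symmetries are dense in a coset of $\Trans(Q)$.

(3) If moreover $\dim\Trans(Q)\geq\Delta(n-1)+3$,
then $O$ is isomorphic to $X(V)$ or $X(V)/{\pm1}$.
For $n\geq3$, the bound $\Delta(n)$ is attained exactly by those of these quandles for which
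$B$ is symmetric of corank at most $1$, or alternating and nondegenerate.
\end{theorem}

The bounds in (1) and (2) are optimal.
The threshold in (3) is optimal for $n=4$, and within $1$ of the optimum for every $n\geq 3$.
Without an open orbit, $\dim\Trans(Q)$ itself is unbounded.
The assumption on the characteristic cannot be removed either.

\begin{theorem}[See Theorem \ref{thm_p}]
In every positive characteristic and every dimension $n\geq2$,
there are quandle varieties with a single orbit
whose transvection groups have arbitrarily large dimension.
\end{theorem}

In \S2 we fix notation and describe the quandles $X(V)$.
In \S3 we attach a Lie algebra to a quandle variety, by means of a theorem of Ramanujam.
In \S4 we state the main theorem, reduce it to three propositions,
and prove the two which give the bound.
The third gives the classification and is proved in \S5.
The last section contains the counterexample in positive characteristic
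and examples showing sharpness.

\section{Quandles and quandle varieties}

Until \S6, the base field $k$ is algebraically closed of characteristic $0$.
Varieties are irreducible and reduced.
A property holds for \emph{general} points if it holds on a dense open subset.

\begin{definition}
A \emph{quandle} is a nonempty set $Q$ with an operation $\rhd$ such that each map
$s_q\colon r\mapsto q\rhd r$ is an automorphism of $(Q,\rhd)$ fixing $q$.
It is a \emph{quandle variety} if $Q$ is a variety and $(q,r)\mapsto(q,q\rhd r)$
is an automorphism of the variety $Q\times Q$.

We write $\Trans_r(Q)$ for the set of products, in any order,
of $r$ symmetries and $r$ inverses of symmetries,
and $C(Q)$ for the commutator subgroup of $\Inn(Q)$.
\end{definition}

We use the following elementary facts (\cite{Joyce}, \cite[\S2]{T1}).
Every automorphism $g$ of $Q$ satisfies $gs_qg^{-1}=s_{gq}$.
The group $\Trans(Q)=\bigcup_r\Trans_r(Q)$ is normal in the automorphism group of $Q$,
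and it has the same orbits as $\Inn(Q)$.
Hence the conjugacy class of $s_q$ in $\Inn(Q)$ is
\[
\cK_q:=\{s_{gq}\mid g\in\Trans(Q)\}.
\]

\begin{lemma}\label{lem_comm}
$C(Q)$ is generated by the elements $\gamma_q(g):=gs_qg^{-1}s_q^{-1}=s_{gq}s_q^{-1}$,
with $q\in Q$ and $g\in\Trans(Q)$.
\end{lemma}

\begin{proof}
These commutators generate a normal subgroup of $\Inn(Q)$.
It contains $s_rs_qs_r^{-1}s_q^{-1}=s_{r\rhd q}s_q^{-1}$ for all $q,r$,
so the quotient is abelian.
\end{proof}

\begin{example}\label{ex_model}
Let $B$ be a symmetric or alternating form of rank at least $3$ on a vector space $V$.
Let $R$ be its radical, $c=\dim R$, and $V_0$ a complement of $R$.
The quandle variety $X(V)$ of the introduction has dimension $n=\dim V-1$
in the symmetric case and $n=\dim V$ in the alternating case.
Since the $s_v$ are linear and $s_{-v}=s_v$, the quotient $X(V)/{\pm1}$ is also a quandle variety.

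Let $G_V$ be the identity component of the group of isometries of $V$ fixing $R$ pointwise.
It is $\mathrm{SO}(V_0)\ltimes\Hom(V_0,R)$ or $\mathrm{Sp}(V_0)\ltimes\Hom(V_0,R)$,
and it acts transitively on $X(V)$.
Its Lie algebra $\fg_V$ is perfect with trivial centre, and is spanned by the operators
\[
E_{x,y}(z)=B(y,z)x\mp B(x,z)y ,
\]
with the upper sign in the symmetric case.
For $A\in\fg_V$ we have $[A,E_{x,y}]=E_{Ax,y}+E_{x,Ay}$.
As a vector space, $\fg_V$ is $\Lambda^2V/\Lambda^2R$ or $S^2V/S^2R$. Thus
\begin{equation}\label{eq_dim}
\dim G_V=\begin{cases}
\Delta(n)-c(c-1)/2 & \text{($B$ symmetric)},\\
\Delta(n)-c(c+1)/2 & \text{($B$ alternating)}.
\end{cases}
\end{equation}
\end{example}

\begin{lemma}\label{lem_model}
(1) $X(V)$ has no nontrivial connected finite \'etale cover.

(2) $\Trans(X(V))=G_V$, and $\Trans(X(V)/{\pm1})$ is a quotient of $G_V$ by a finite group.

(3) If $x,y\in X(V)$ and $\Ad s_x=\Ad s_y$ on $\fg_V$, then $y=\pm x$.
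\end{lemma}

\begin{proof}
(1) Over $\mathbb C$, the variety $X(V)$ is homotopy equivalent to a sphere of dimension at least $2$.
The \'etale fundamental group does not depend on the algebraically closed base field
of characteristic $0$.

(2) The $s_xs_y^{-1}$ form an irreducible subset of $G_V$ containing $1$,
so they generate a closed connected subgroup.
It contains $gs_xg^{-1}s_x^{-1}$ for $g\in G_V$.
Its Lie algebra therefore contains $(1-\Ad s_x)\fg_V=\{E_{x,y}\mid y\in V\}$
for every $x\in X(V)$, and these spaces span $\fg_V$.
Only $\pm1$ can act trivially on $X(V)/{\pm1}$.

(3) The element $t=s_x^{-1}s_y$ fixes $R$ and commutes with $\fg_V$,
so it acts by a scalar on the irreducible module $V/R$.
As $\rank(t-1)\leq2<\dim V/R$, the scalar is $1$.
Then $t-1$ induces a $\fg_V$-linear map $V/R\to R$, which must be zero.
Hence $s_x=s_y$, and the formula for $\rhd$ gives $y=\pm x$.
\end{proof}

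\section{The Lie algebra of the transvection group}

To speak of dimensions we need an algebraic structure on $\Trans(Q)$.
We take it from the following theorem.
An \emph{algebraic family} of automorphisms of a variety $Y$ is a map $A\to\Aut(Y)$,
with $A$ a variety, such that $A\times Y\to Y$ is a morphism.

\begin{theorem}[Ramanujam \cite{Ram}; see \cite{CKRS} for this formulation]\label{thm_ram}
Let $G\subseteq\Aut(Y)$ be a subgroup, each element of which lies together with $1$
in an algebraic family of elements of $G$.
Suppose that the orbits of $G$ on all the powers $Y^m$ have dimension at most $N$.
Then $G$ is a connected algebraic group of dimension at most $N$ acting regularly on $Y$,
and every algebraic family with values in $G$ is a morphism to $G$.
\end{theorem}

The vector fields in the next proof are close to those used in \cite[\S4]{T1}.

\begin{proposition}\label{prop_alg}
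For a quandle variety $Q$, the group $\Trans(Q)$ satisfies the hypotheses of Theorem \ref{thm_ram}.
For $q\in Q_\sm$ and $\xi\in T_qQ$, let $\theta(\xi)$ be the derivative of
$x\mapsto s_xs_q^{-1}$ at $q$ along $\xi$.
Then the vectors $\theta(\xi)$ span $\Lie\Trans(Q)$.
\end{proposition}

\begin{proof}
Differentiating $x\mapsto s_xs_q^{-1}(y)$ along $\xi$, for all $y$,
gives a vector field $v_\xi$ on $Q$.
Let $\fv$ be the span of all the $v_\xi$.
Cover $Q_\sm$ by finitely many affine open sets $U$, each with a frame $(\xi_i)$ of its tangent bundle.
The family $(v_{\xi_i(q)})_{q\in U}$ is an element of
\[
H^0(U\times Q,p_2^*T_Q)=\cO(U)\otimes H^0(Q,T_Q),
\]
hence a finite sum of tensors. So $\fv$ has finite dimension.
It is stable under $\Inn(Q)$, since $gs_xs_q^{-1}g^{-1}=s_{gx}s_{gq}^{-1}$.

The families $f_a=s_{a_1}s_{a_2}^{-1}\cdots s_{a_{2r-1}}s_{a_{2r}}^{-1}$, $a\in Q^{2r}$,
contain $1$ and exhaust $\Trans(Q)$ as $r$ grows.
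At $a\in Q_\sm^{2r}$, each logarithmic derivative $(\partial f_a)f_a^{-1}$
is a sum of $\Inn(Q)$-translates of fields $\pm v_\xi$, so it lies in $\fv$.
For $z\in Q^m$, the differential of $a\mapsto f_a(z)$ thus has rank at most $\dim\fv$.
In characteristic $0$ this bounds the dimension of the image, for every $r$.
So all orbits on $Q^m$ have dimension at most $\dim\fv$.

Theorem \ref{thm_ram} now gives $\dim\Trans(Q)\leq\dim\fv$.
The vector $\theta(\xi)$ acts on $Q$ as $v_\xi$,
so the $\theta(\xi)$ span a space of dimension at least $\dim\fv$.
This space is therefore the whole Lie algebra.
\end{proof}

From now on put $G=\Trans(Q)$, $\fg=\Lie G$ and $C=C(Q)$.
Cosets of $G$ in $\Inn(Q)$ are regarded as varieties by translation.
By Theorem \ref{thm_ram}, conjugation by $s_q$ is an automorphism of the algebraic group $G$.
Let $\varphi_q\in\Aut(\fg)$ be its differential. Then
\begin{equation}\label{eq_phi}
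\varphi_x=\Ad(s_xs_q^{-1})\varphi_q,\quad
\varphi_{gq}=\Ad(g)\varphi_q\Ad(g)^{-1},\quad
\varphi_{q\rhd r}=\varphi_q\varphi_r\varphi_q^{-1}.
\end{equation}
In particular $q\mapsto\varphi_q$ is a morphism. Set
\[
\fm_q:=(1-\varphi_q)\fg,\qquad \fc:=\sum_{q\in Q}\fm_q,\qquad b:=\max_q\dim\fm_q.
\]
The differential of $\gamma_q\colon G\to G$ at $1$ is $1-\varphi_q$, so $\dim\cK_q=\dim\fm_q$.
The stabilizer $G_q$ commutes with $s_q$. Hence
\begin{equation}\label{eq_stab}
\Lie G_q\subseteq\ker(1-\varphi_q),\qquad \dim\fm_q\leq\dim Gq.
\end{equation}

\begin{lemma}\label{lem_C}
(1) $C$ is a closed connected subgroup of $G$ with Lie algebra $\fc$.

(2) If $\fm_{q_1}+\dots+\fm_{q_r}=\fc$,
then $\cK_{q_1}\cdots\cK_{q_r}$ is dense in $Cs_{q_1}\cdots s_{q_r}$.

(3) Suppose that $Q$ has an open orbit $O$, and let $q\in O$.
Then $C=G\cong\Trans(O)$, and $\fm_q$ generates $\fg$ as an ideal.
No nonzero ideal of $\fg$ lies in $\Lie G_q$.
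\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem_comm} and \cite[2.2]{Borel}, $C$ is closed and connected,
and some finite product of maps $\gamma_q^{\pm1}$ is surjective onto $C$.
Clearly $\fc\subseteq\Lie C$.
Since $\gamma_q(g'g)=\gamma_{gq}(g')\gamma_q(g)$,
the logarithmic derivatives of $\gamma_q$ lie in $\fc$.
As $\fc$ is $\Ad G$-stable, the same holds for the product.
Generic smoothness gives $\Lie C\subseteq\fc$.

(2) Consider the morphism
\[
G^r\to C;\quad (g_i)\mapsto s_{g_1q_1}\cdots s_{g_rq_r}(s_{q_1}\cdots s_{q_r})^{-1}.
\]
Its differential at $1$ has image $\sum_i\varphi_{q_1}\cdots\varphi_{q_{i-1}}\fm_{q_i}$.
This equals $\sum_i\fm_{q_i}$, because $\varphi_{q_j}$ is the identity modulo $\fm_{q_j}$.
So the morphism is dominant.

(3) The set $\gamma_q(G)=\{s_xs_q^{-1}\mid x\in O\}$ generates a closed subgroup of $C$.
By density this subgroup contains $s_xs_q^{-1}$ for all $x\in Q$, so it is $G$.
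Restriction to $O$ is faithful and identifies it with $\Trans(O)$.
An ideal containing $\fm_q$ contains $\fm_x$ for $x\in O$, hence for all $x$,
so it contains $\fc=\fg$.
An ideal contained in $\Lie G_q$ lies in the Lie algebra of $\bigcap_{x\in O}G_x=\{1\}$.
\end{proof}

\section{Main Theorem}

Recall that $b$ is the largest dimension of a conjugacy class of symmetries.
By \eqref{eq_stab}, it does not exceed the largest dimension of an orbit.

\begin{theorem}\label{thm_main}
Let $Q$ be a quandle variety of dimension $n$.

(1) The closed connected subgroup $C(Q)$ of $\Trans(Q)$ has dimension at most $\Delta(b)$.
For general $(q_1,\dots,q_b)\in Q^b$,
the product $\cK_{q_1}\cdots\cK_{q_b}$ is dense in a coset of $C(Q)$.

(2) Suppose that $Q$ has an open orbit $O$. Then
\[
\dim\Trans(Q)\leq\Delta(b)\leq\Delta(n).
\]
The products of $n$ symmetries are dense in a coset of $\Trans(Q)$, and $\Trans(Q)=\Trans_n(Q)$.

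(3) Suppose in addition that $\dim\Trans(Q)\geq\Delta(n-1)+3$.
Then $O$ is isomorphic, as a quandle variety, to $X(V)$ or $X(V)/{\pm1}$
for some $(V,B)$ as in Example \ref{ex_model}, and $\dim\Trans(Q)$ is given by \eqref{eq_dim}.
If $B$ is symmetric, then $Q=O$.

In particular, for $n\geq3$, we have $\dim\Trans(Q)=\Delta(n)$ if and only if
$O$ is $X(V)$ or $X(V)/{\pm1}$, with $B$ symmetric and $c\leq1$, or $B$ alternating and $c=0$.
\end{theorem}

The proof separates the eigenvalue $1$ of $\varphi_q$ from the other eigenvalues.
The other eigenvalues are handled as for regular $s$-manifolds, and produce an ideal $I$.
Modulo $I$ we can take logarithms of the symmetries,
and the problem becomes one about the ranks of inner derivations of a Lie algebra.

For a $\varphi_q$-module $W$, let $F_q(W)$ be the sum of the generalized eigenspaces
for the eigenvalues other than $1$.
It is the image of $(1-\varphi_q)^N$ for $N\geq\dim W$.
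Put $b_1:=\max_q\dim F_q(\fg)$.

\begin{proposition}\label{prop_ss}
There is an ideal $I\subseteq\fc$ of $\fg$, stable under every $\varphi_q$, such that:

(1) $I=F_q(\fg)+[F_q(\fg),F_q(\fg)]$ for general $q$, so that $\dim I\leq\Delta(b_1)$;

(2) every $\varphi_q$ is unipotent on $\fg/I$;

(3) $I\subseteq\fm_{q_1}+\dots+\fm_{q_{b_1}}$ for general $(q_1,\dots,q_{b_1})$.
\end{proposition}

Let $b_0$ be the largest rank of $1-\varphi_q$ on $\fg/I$.

\begin{proposition}\label{prop_unip}
We have $\dim\fc/I\leq\Delta(b_0)$,
and $\fc=I+\fm_{q_1}+\dots+\fm_{q_{b_0}}$ for general $(q_1,\dots,q_{b_0})$.
\end{proposition}

\begin{proposition}\label{prop_class}
Under the hypotheses of Theorem \ref{thm_main}(3), let $q\in O$.
Then $\Lie G_q=\ker(1-\varphi_q)$.
Moreover, there are $(V,B)$ as in Example \ref{ex_model} with $\dim X(V)=n$,
a point $v\in X(V)$, and an isomorphism $\iota\colon\fg_V\to\fg$ carrying $\Ad s_v$ to $\varphi_q$.
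\end{proposition}

\begin{proof}[Propositions \ref{prop_ss}--\ref{prop_class} imply Theorem \ref{thm_main}]
(1) For general $q$, the space $\fm_q$ contains $F_q(\fg)\subseteq I$,
and its image in $\fg/I$ has dimension $b_0$. Hence $b_0+b_1\leq b$, and
\begin{equation}\label{eq_sum}
\dim\fc\leq\Delta(b_0)+\Delta(b_1)=\Delta(b_0+b_1)-b_0b_1\leq\Delta(b).
\end{equation}
For general $q_1,\dots,q_b$, the sum of the $\fm_{q_i}$ contains $I$ and maps onto $\fc/I$,
so it is $\fc$. Now apply Lemma \ref{lem_C}.

(2) Here $C=G$ and $b\leq n$, which gives the bound and the density statement.
For a fixed $o\in Q$, the elements $s_{q_1}\cdots s_{q_n}s_o^{-n}$
form a dense constructible subset $Y$ of $G$.
Hence $G=YY^{-1}\subseteq\Trans_n(Q)$.

(3) The centre of $\fg\cong\fg_V$ is trivial, so $\Ad$ has finite kernel and $G$ is affine.
The graph of $\iota$ is a perfect subalgebra of $\Lie(G_V\times G)$.
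By \cite[7.9]{Borel}, it is the Lie algebra of a closed connected subgroup $H$.
This group maps onto both factors, so it is transitive on $X(V)$ and on $O$.

The Lie algebra of the stabilizer of $v$ in $G_V$ has codimension $n$
and lies in $\ker(1-\Ad s_v)$. So $\iota$ carries it onto $\Lie G_q$.
The stabilizers $H_v$ and $H_q$ therefore have the same identity component.
By Lemma \ref{lem_model}(1), $H_v$ is connected.
We obtain an $H$-equivariant surjection $\pi\colon X(V)\to O$ with $\pi(v)=q$.

Conjugation by $(s_v,s_q)$ preserves the graph of $\iota$,
so it defines an automorphism $\Phi$ of $H$.
For $a,a'\in H$ we have $av\rhd a'v=a\Phi(a^{-1}a')v$, and likewise with $q$ in place of $v$.
Thus $\pi$ is a homomorphism of quandles.

Let $a=(a_1,a_2)\in H_q$. Then $\Ad a_2$ commutes with $\varphi_q$,
so $\Ad a_1$ commutes with $\Ad s_v$.
This means $\Ad s_{av}=\Ad s_v$, and $av=\pm v$ by Lemma \ref{lem_model}(3).
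By equivariance, $\pi$ induces a bijection from $X(V)$ or $X(V)/{\pm1}$ to $O$.
A bijective morphism of smooth varieties is an isomorphism in characteristic $0$.

If $B$ is symmetric, then $\varphi_x^2=1$ for $x\in O$, hence for all $x\in Q$.
The rank of $1-\varphi_x$ is then constant, equal to $n$.
By \eqref{eq_stab} every orbit is open, so $Q=O$.
The last assertion follows from \eqref{eq_dim} and Lemmas \ref{lem_model}(2) and \ref{lem_C}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_ss}]
Let $U\subseteq Q$ be the dense open set on which $\dim F_q(\fg)=b_1$.
Fix $q\in U$, and write $\fg=F\oplus\fg_0$,
where $F=F_q(\fg)$ and $\fg_0$ is the generalized $1$-eigenspace.
Put $I=F+[F,F]$.
From $[\fg_0,F]\subseteq F$ we get $[\fg_0,I]\subseteq I$ and $[F,\fg]\subseteq I$.
So $I$ is the ideal generated by $F$, and $I\subseteq\fc$.
It is stable under $\varphi_q$ and $\Ad G$, hence under every $\varphi_r$ by \eqref{eq_phi}.

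For all $r$ we have
\[
\dim F_r(I)+\dim F_r(\fg/I)=\dim F_r(\fg)\leq b_1.
\]
The first term is lower semicontinuous and equals $b_1$ at $q$.
So $F_r(\fg/I)=0$ for $r$ near $q$, and hence for all $r$, unipotence being a closed condition.
This proves (2), and shows that $F_r(\fg)\subseteq I$ for all $r$.
Exchanging the roles of two points of $U$, we see that $I$ does not depend on $q\in U$.
This proves (1).

For (3) we may assume $b_1>0$.
The condition $\sum_iF_{q_i}(\fg)=I$ is open, so it suffices to satisfy it once.
Let $x_1,\dots,x_{b_1}$ be a basis of $F$. Then $[F,F]=\sum_{i\geq2}[x_i,F]$.
Choose formal curves $g_i\in G(k[[\epsilon]])$ through $1$ with tangent vectors $x_i$.
The map
\[
F[[\epsilon]]^{b_1}\to I[[\epsilon]];\quad
(y_i)\mapsto y_1+\sum_{i\geq2}\epsilon^{-1}\bigl(\Ad(g_i)y_i-y_i\bigr)
\]
is surjective modulo $\epsilon$, hence surjective.
Thus the open subset of $G^{b_1-1}$ defined by $F+\sum_{i\geq2}\Ad(g_i)F=I$
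has a $k((\epsilon))$-point, and is nonempty.
Since $\Ad(g)F=F_{gq}(\fg)$, we are done.
\end{proof}

For Proposition \ref{prop_unip} we adapt the counting argument
behind the bounds of Neumann \cite{Neumann} and Vaughan-Lee \cite{VL}.
We have a rank condition only on an irreducible spanning set, and this turns out to be enough.

\begin{lemma}\label{lem_breadth}
Let $L$ be a finite-dimensional Lie algebra, $T$ a variety,
and $t\mapsto x_t$ a morphism $T\to L$ whose image spans $L$.
Put $m=\max_t\dim[x_t,L]$.
Then $[L,L]=\sum_{i=1}^m[x_{t_i},L]$ for general $(t_1,\dots,t_m)$,
and $\dim[L,L]\leq\Delta(m)$.
\end{lemma}

\begin{proof}
For $0\leq i\leq m$, consider the condition on $(t_0,\dots,t_m)\in T^{m+1}$
that the $m$ vectors $[x_{t_i},x_{t_j}]$, $j\neq i$, be linearly independent.
It is open, and it can be satisfied because the $x_t$ span $L$.
As $T^{m+1}$ is irreducible, all $m+1$ conditions hold on a dense open set $\Omega$.

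Fix $(t_1,\dots,t_m)$ in the projection of $\Omega$, and put $W_i=[x_{t_i},L]$.
For general $t_0$, the space $[x_{t_0},L]$ has the basis $[x_{t_0},x_{t_i}]\in W_i$, $1\leq i\leq m$.
So it lies in $\sum_iW_i$.
These $x_{t_0}$ span $L$, whence $[L,L]=\sum_iW_i$.
Finally, $W_i\cap\sum_{j<i}W_j$ contains the $i-1$ independent vectors $[x_{t_i},x_{t_j}]$, $1\leq j<i$.
Therefore $\dim\sum_iW_i\leq\sum_i(m-i+1)=\Delta(m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_unip}]
Put $\bar\fg=\fg/I$, and let bars denote induced objects.
The derivation $D_q=\log\bar\varphi_q$ depends regularly on $q$, and $D_q\bar\fg=\bar\fm_q$.
Let $N\subseteq\End(\bar\fg)$ be the span of the differences $D_q-D_r$.
We claim that
\begin{equation}\label{eq_N}
N=\ad\bar\fg.
\end{equation}
Let $q\in Q_\sm$ and $\xi\in T_qQ$.
By \eqref{eq_phi} and the formula for the derivative of the exponential,
\[
\ad\bar\theta(\xi)=(\partial_\xi\bar\varphi)\bar\varphi_q^{-1}=f(\ad D_q)(\partial_\xi D),
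\qquad f(t)=(\exp t-1)/t.
\]
Both $\ad\bar\fg$ and $N$ are stable under conjugation by $\bar\varphi_q$,
the latter by \eqref{eq_phi}.
So both are stable under the logarithm $\ad D_q$ of this conjugation,
and under $f(\ad D_q)$ and its inverse.

It follows first that $\partial_\xi D\in\ad\bar\fg$ for all $\xi$.
Thus $D_q$ is constant modulo $\ad\bar\fg$, that is, $N\subseteq\ad\bar\fg$.
Secondly, $\partial_\xi D\in N$ gives $\ad\bar\theta(\xi)\in N$.
The $\theta(\xi)$ span $\fg$ by Proposition \ref{prop_alg}, so \eqref{eq_N} holds.

Fix $o\in Q$, and form the semidirect product $L=\bar\fg\oplus k\delta$ with $[\delta,y]=D_oy$.
Using a linear section of $\ad$, choose a morphism $q\mapsto y_q\in\bar\fg$
with $\ad y_q=D_q-D_o$ and $y_o=0$.
Let $Z$ be the centre of $\bar\fg$, and put
\[
x_{(q,z)}=\delta+y_q+z\qquad\text{for }(q,z)\in T:=Q\times Z.
\]
By \eqref{eq_N} these elements span $L$.
For $x=x_{(q,z)}$ we have $L=\bar\fg\oplus kx$, so $[x,L]=[x,\bar\fg]=\bar\fm_q$.
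Hence $[L,L]=\fc/I$, and Lemma \ref{lem_breadth} applies with $m=b_0$.
\end{proof}

\section{Large transvection groups}

In this section we prove Proposition \ref{prop_class}.
Write $\varphi=\varphi_q$ and $\fh=\Lie G_q$. The hypothesis says that
\[
\kappa:=\Delta(n)-\dim\fg\leq n-3.
\]
By \eqref{eq_sum}, if $b_0+b_1<n$ then $\kappa\geq n$,
and if $b_0+b_1=n$ with $b_0b_1\neq0$ then $\kappa\geq n-1$.
So $(b_1,b_0)$ is $(n,0)$ or $(0,n)$.
The orbit $O$ is open, so the generic ranks are attained at $q$.
Thus $\dim\fm_q=n$, and $\fh=\ker(1-\varphi)$ by \eqref{eq_stab}.
This is the first assertion of the proposition.

In each of the two cases, $\kappa$ will be the dimension of a space of quadratic relations.
The next lemma shows that such a small space can be avoided.

\begin{lemma}\label{lem_avoid}
Let $W$ be a vector space of dimension $w$.

(1) If $K\subseteq\Lambda^2W$ is a subspace with $\dim K\leq w-3$,
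then $K\cap(x\wedge W+y\wedge W)=0$ for general $(x,y)\in W^2$.

(2) If $K\subseteq S^2W$ is a subspace with $\dim K\leq w-1$,
then $K\cap xW=0$ for general $x\in W$.
\end{lemma}

\begin{proof}
(1) We may assume $K\neq0$, so $w\geq4$.
Fix $0\neq\eta\in K$, and consider the planes $P=kx+ky$ with $\eta\in P\wedge W$.
If there is one, $\eta$ has rank $2$ or $4$.
In rank $2$, the plane $P$ meets the $2$-dimensional support of $\eta$;
such planes form a family of dimension $w-1$.
In rank $4$, it lies in the $4$-dimensional support and $\eta\wedge x\wedge y=0$;
such planes form a family of dimension $3\leq w-1$.
As $\eta$ varies in $\mathbb P(K)$, we exclude a set of dimension at most $(w-4)+(w-1)$.
The Grassmannian of planes has dimension $2w-4$.

(2) A nonzero quadratic form has at most two linear factors up to scalars.
So we exclude a subset of $\mathbb P(W)$ of dimension at most $w-2$.
\end{proof}

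\subsection{The case $(b_1,b_0)=(n,0)$}

Put $\fm=F_q(\fg)$. Then $\dim\fm=n$, $\fg=\fm\oplus\fh$ and $\fg=I=\fm+[\fm,\fm]$.
The bracket induces a surjection $\Lambda^2\fm\to\fg/\fm$ whose kernel $K$ has dimension $\kappa$.

Since $\varphi$ is trivial on $\fg/\fm$,
we have $\varphi x\wedge y-x\wedge\varphi^{-1}y\in K$ for $x,y\in\fm$.
By Lemma \ref{lem_avoid}(1) this element is zero for general $x,y$, hence always.
So $\varphi$ is the identity on $\Lambda^2\fm$ and preserves every plane of $\fm$.
As $n\geq3$, it is a scalar on $\fm$, and the scalar must be $-1$. Thus $[\fm,\fm]=\fh$.

Let $x,y\in\fm$ and $a=[x,y]$. From $[a,[x,y]]=0$ we see that
$[a,x]\wedge y+x\wedge[a,y]\in K$. By the same lemma,
\begin{equation}\label{eq_plane}
[a,x]\wedge y+x\wedge[a,y]=0\qquad\text{for all }x,y.
\end{equation}
Taking the wedge product with $x$ shows that $[[x,y],x]\in kx+ky$.
For $x\neq0$, the operator $y\mapsto[[x,y],x]$ kills $x$,
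and every nonzero vector of $\fm/kx$ is an eigenvector of it.
So it is a scalar on $\fm/kx$, and we can write
\[
[[x,y],x]=\alpha(x,x)y-\alpha(x,y)x
\]
with $\alpha(x,\cdot)$ linear. Put $\alpha(0,\cdot)=0$.
Then $\alpha(\lambda x,y)=\lambda\alpha(x,y)$ for $\lambda\in k$.
For independent $x,y$, equation \eqref{eq_plane} becomes $\alpha(x,y)=\alpha(y,x)$.
Hence $\alpha$ is a symmetric bilinear form.

The trilinear map $[[x,y],z]-\alpha(x,z)y+\alpha(y,z)x$ vanishes for $y=x$ and for $z=x$,
so it is alternating.
Its cyclic sum is zero by the Jacobi identity. So it vanishes:
\begin{equation}\label{eq_curv}
[[x,y],z]=\alpha(x,z)y-\alpha(y,z)x.
\end{equation}
An element of $\fh$ which kills $\fm$ is central in $\fg$, hence zero by Lemma \ref{lem_C}(3).
So we may regard $\fh$ as the span of the operators \eqref{eq_curv} on $\fm$.

Let $V=kv\perp\fm$, with $B(v,v)=1$ and $B|_\fm=\alpha$.
Then $[E_{x,v},E_{y,v}]=E_{y,x}$, and this operator acts on $\fm$ as in \eqref{eq_curv}.
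Thus $x\mapsto E_{x,v}$ extends to an isomorphism from $\fg$ onto the span of the operators $E_{\cdot,\cdot}$,
and it carries $\varphi$ to $\Ad s_v$.
Finally $c-1\leq c(c-1)/2=\kappa\leq n-3$ gives $\rank B=n+1-c\geq3$, as required.

\subsection{The case $(b_1,b_0)=(0,n)$}

Now $\varphi=\exp D$, where $D$ is a nilpotent derivation of rank $n$ with kernel $\fh$.
The image of $D$ generates $\fg$ as an ideal.
So $D$ is both surjective and nilpotent on $\fg/[\fg,\fg]$, and $\fg$ is perfect.
On the centre of $\fg$, the derivation $D$ is nilpotent,
and it is injective by Lemma \ref{lem_C}(3). So the centre is zero.

\medskip\noindent
\emph{Step 1: passing to an $\mathfrak{sl}_2$-triple.}
Let $\fg=\fs\ltimes\fr$ be a Levi decomposition.
As $\fg$ is perfect, $\fr$ acts nilpotently on $\fg$, and $\fs$ generates $\fg$ as an ideal.
On $\fg/\fr\cong\fs$, the derivation $D$ is $\ad e$ for a nilpotent $e\in\fs$.
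This element generates $\fs$, and therefore $\fg$, as an ideal.

Take a maximal chain of $D$-stable ideals of $\fg$, and let $J$ be one of its factors.
Then $\fr$ acts trivially on $J$.
Consequently $D-\ad e$ commutes on $J$ with $\fg$ and with $D$.
By Schur's lemma it is a scalar, and its trace is zero. So $D=\ad e$ on $J$.
As an $\fs$-module, $\fg$ is the direct sum of these factors. Hence
\[
\rank\ad e\leq\rank D=n.
\]
By the Jacobson--Morozov theorem, $e$ lies in a subalgebra $\fa=\fsp(U)$ of $\fs$,
where $(U,B)$ is a symplectic plane.
Choose $u,v\in U$ with $e=\frac12E_{u,u}$ and $B(u,v)=1$.

\medskip\noindent
\emph{Step 2: the $\fa$-module $\fg$.}
Let $\fz$ be the centralizer of $\fa$, and write
\[
\fg=\fz\oplus M,\qquad M=\fa\oplus M',\qquad M'=\bigoplus_{j\geq1}S^jU\otimes W_j,\qquad w_j=\dim W_j.
\]
Since $[\fz,M]\subseteq M$, the space $M+[M,M]$ is an ideal. It contains $e$, so it is $\fg$.
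Since $[\fa,M]\subseteq M$, it follows that $\fz$ is a quotient of the $\fa$-coinvariants of $\Lambda^2M'$.
These are $\bigoplus_{j\text{ odd}}S^2W_j\oplus\bigoplus_{j\text{ even}}\Lambda^2W_j$.

Put $w=w_1$, $\ell=\sum_{j\geq2}jw_j$ and $\ell'=\sum_{j\geq2}w_j\leq\ell/2$.
Then $2+w+\ell=\rank\ad e\leq n$, and $\ell'+\Delta(\ell')\leq\Delta(\ell)$. Therefore
\begin{align*}
\dim\fg&\leq 3+2w+\ell+\ell'+\Delta(w)+\Delta(\ell')\\
&\leq\Delta(w+2)+\Delta(\ell)+\ell\\
&\leq\Delta(n-\ell)+\Delta(\ell)+\ell=\Delta(n)-\ell(n-\ell-1).
\end{align*}
If $\ell>0$, then $1\leq\ell\leq n-2$ and $\kappa\geq n-2$, which is excluded.
So $\ell=0$, and $\dim\fg\leq\Delta(w+2)$ forces $w=n-2$.
With $W=W_1$, we have $\fg=\fa\oplus(U\otimes W)\oplus\fz$, and $\fz$ acts on $U\otimes W$ through $W$.

\medskip\noindent
\emph{Step 3: the bracket.}
Lie algebras of this shape are described by the symplectic triple systems of \cite{YA}.
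We make the needed computation directly.
By $\fa$-equivariance,
\begin{equation}\label{eq_br}
[u'\otimes x,u''\otimes y]=B(x,y)E_{u',u''}+B(u',u'')\{x,y\}
\end{equation}
for an alternating form $B$ on $W$ and a $\fz$-equivariant surjection $\{\ ,\ \}\colon S^2W\to\fz$.
The kernel $K$ of this surjection has dimension $\kappa\leq w-1$.

For $\zeta=\{x,x\}$ we have $0=[\zeta,\zeta]=2\{\zeta x,x\}$.
So the product of $x$ and $\zeta x$ lies in $K$.
By Lemma \ref{lem_avoid}(2), $\{x,x\}x=0$ for general $x$, hence for all $x$.
The Jacobi identity for $u\otimes x$, $u\otimes y$, $v\otimes z$ reads
\[
\{y,z\}x-\{x,z\}y=B(y,z)x+B(z,x)y-2B(x,y)z.
\]
Both identities also hold with $E_{x,y}$ in place of $\{x,y\}$.
Hence $\{x,y\}z-E_{x,y}z$ is symmetric in $x,y,z$ and vanishes for $x=y=z$. So it is zero.

An element of $\fz$ which kills $W$ centralizes $M$, so it is central and therefore zero.
We may thus identify $\fz$ with the span of the operators $E_{x,y}$ on $W$.
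Put $V=U\perp W$.
The elements $E_{u',x}$ of $\fg_V$ satisfy \eqref{eq_br} with $\{x,y\}=E_{x,y}$.
So $u'\otimes x\mapsto E_{u',x}$ extends to an isomorphism $\fg\cong\fg_V$ which is the identity on $\fa$.
From $c\leq\Delta(c)=\kappa\leq n-3$ we get $\rank B=n-c\geq3$, hence $\rank B\geq4$.

\medskip\noindent
\emph{Step 4: the derivation $D$.}
As $s_u=\exp e$, it remains to show that $D$ is conjugate to $\ad e$ under $\Aut(\fg)$.
Choose the complement $V_0$ of $R$ to contain $U$.
Then $\fg=\fsp(V_0)\ltimes\fr$, where $\fr=V_0\otimes R$ is abelian.
The derivation $D-\ad e$ takes values in $\fr$.
By Whitehead's lemma,
\[
D=\ad(e+\rho)+A
\]
with $\rho\in\fr$ and $A$ a derivation killing $\fsp(V_0)$.
By Schur's lemma, $A|_\fr=1\otimes A_0$ for some $A_0\in\End(R)$.

The rank of $D$ is $n$ on $\fg$ and $n-c$ on $\fg/\fr$. Hence $\dim(D\fg\cap\fr)=c$.
On $\fr$ we have $D=e\otimes1+1\otimes A_0$.
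This operator preserves $U\otimes R$ and has rank at least $c$ there.
It acts as $1\otimes A_0$ on $(U^\perp\cap V_0)\otimes R$, and $U^\perp\cap V_0\neq0$.
So $A=0$ and $D\fg\cap\fr=u\otimes R$.

Let $y\in V_0$ satisfy $B(u,y)=0$ and $y\notin ku$.
Then $E_{y,y}$ commutes with $e$, so $[\rho,E_{y,y}]=DE_{y,y}\in u\otimes R$.
Since $[E_{y,y},y'\otimes x]=2B(y,y')\,y\otimes x$, this forces $\rho\in(y^\perp\cap V_0)\otimes R$.
Such vectors $y$ span $u^\perp\cap V_0$, so $\rho\in u\otimes R=[\fr,e]$.
Writing $\rho=[\rho',e]$ with $\rho'\in\fr$, we get $e+\rho=\exp(\ad\rho')e$.
Thus $D$ is conjugate to $\ad e$.

This completes the proof of Proposition \ref{prop_class}, and of Theorem \ref{thm_main}. \qed

\section{Examples and questions related to the bound}

We first show that the bound has no analogue in positive characteristic,
even for the algebraic counterparts of regular $s$-manifolds.

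\begin{theorem}\label{thm_p}
Let $k$ be algebraically closed of characteristic $p>0$, and let $n\geq2$ and $N\geq1$.
There is a structure $Q$ of quandle variety on $\bA^n$ with a single orbit,
such that $T_qs_q-1$ is invertible for all $q$
and $\Trans(Q)$ is a connected algebraic group of dimension at least $N$.
\end{theorem}

\begin{proof}
Suppose first that $n=2$.
Choose $\lambda\neq1$ with $\lambda^{p+1}=1$, and put $r_j=p^{2j}$ for $1\leq j\leq N$.
Then $\lambda^{r_j}=\lambda$ and $\lambda^{pr_j}=\lambda^{-1}$.
Let $W$ be the span of $1,y,y^{r_1},\dots,y^{r_N}$; it is stable under translation of $y$.
For $a\in k$ and $P\in W$, define an automorphism of $\bA^2$ by
\[
g_{a,P}(y,z)=\Bigl(y+a,\ z+\sum_ja^{pr_j}y^{1+r_j}+P(y)\Bigr).
\]
Then $g_{a,P}\,g_{a',P'}=g_{a+a',P''}$, where
\begin{equation}\label{eq_law}
P''(y)=P(y+a')+P'(y)+\sum_ja^{pr_j}\bigl(a'y^{r_j}+a'^{\,r_j}y+a'^{\,1+r_j}\bigr)\in W.
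\end{equation}
So the $g_{a,P}$ form an algebraic group $\Gamma$, acting faithfully and transitively on $\bA^2$.
We identify $W$ with the commutative normal subgroup $\{g_{0,P}\}$.

For $\sigma(y,z)=(\lambda y,\lambda z)$, one computes
\[
\sigma g_{a,P}\sigma^{-1}=g_{\lambda a,\,P+(\lambda-1)P(0)}.
\]
Thus $\sigma$ normalizes $\Gamma$ and commutes with the stabilizer $\{g_{0,P}\mid P(0)=0\}$ of the origin.
The rule $s_{g(0)}=g\sigma g^{-1}$, $g\in\Gamma$, therefore defines a quandle $Q$.
It is a quandle variety, as one sees by taking $g=g_{a,P}$ with $P$ constant.
We have $T_qs_q=\lambda$ for all $q$.

The group $G=\Trans(Q)$ is generated by the elements $g\sigma g^{-1}\sigma^{-1}$,
so it is a closed connected normal subgroup of $\Gamma$.
As $\lambda\neq1$, it contains the constants in $W$ and maps onto $\Gamma/W$.
Hence it is transitive on $Q$, and $\Gamma/G$ is commutative.
So $G$ contains the commutator of $g_{a,0}$ and $g_{a',0}$.
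By \eqref{eq_law}, this is an element of $W$ in which the coefficient of $y^{r_j}$ is
\[
t_j=a^{pr_j}a'-a\,a'^{\,pr_j}.
\]
Project $G\cap W$ to $k^N$ by taking these $N$ coefficients.
If the image were a proper subgroup,
a nonzero additive polynomial $\sum_{j,l}c_{jl}t_j^{p^l}$ would vanish for all $a,a'$.
This is impossible, because the monomials $a^{p^{l+1}r_j}a'^{\,p^l}$ and $a^{p^l}a'^{\,p^{l+1}r_j}$
are pairwise distinct. Hence $\dim G\geq N$.

For $n>2$, replace $\Gamma$ by its product with the translation group of $\bA^{n-2}$,
and let $\sigma$ be multiplication by $\lambda$ on $\bA^n$.
\end{proof}

We return to characteristic $0$.

\begin{example}
Let $B$ be symmetric and nondegenerate.
Then $X(V)$ has $b=n$ and $C=G=\mathrm{SO}_{n+1}$, so the dimension bounds in Theorem \ref{thm_main} are attained.
The number $n$ of symmetries in part (2) cannot be lowered.
Indeed, a product of fewer than $n$ reflections of $k^{n+1}$ fixes a plane pointwise,
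while a general element of either component of $\mathrm O_{n+1}$ does not.
\end{example}

\begin{example}
On $\bA^2$, put $(x,a)\rhd(y,a')=(y,a'+(y-x)^N)$, a quandle of the kind considered in \cite[\S2]{T1}.
Its transvections are the maps $(y,a')\mapsto(y,a'+P(y))$ with $\deg P<N$.
So $\dim\Trans(Q)=N$, while $C(Q)$ is trivial.
Thus, without an open orbit, $C(Q)$ cannot be replaced by $\Trans(Q)$ in Theorem \ref{thm_main}(1).
\end{example}

\begin{example}
The condition $n\geq3$ in the description of equality is needed.
Every noncentral conjugacy class of $\mathrm{SL}_2$ is a quandle surface
with transvection group $\mathrm{PGL}_2$, of dimension $\Delta(2)$.

For $n=4$, the class of involutions in $\mathrm{PGL}_3$ has a transvection group
of dimension $8=\Delta(3)+2$, and $\mathfrak{sl}_3$ is not among the $\fg_V$.
So the threshold in Theorem \ref{thm_main}(3) is optimal for $n=4$.

For any $n\geq3$, take the product of a nondegenerate quadric $X(V)$ of dimension $n-1$
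and the line with $x\rhd y=2x-y$.
Its Lie algebra $\mathfrak{so}_n\oplus k$ has dimension $\Delta(n-1)+1$ and is not perfect.
So the threshold can be lowered by at most $1$.
\end{example}

We have not settled the one remaining value.

\begin{problem}
Does the conclusion of Theorem \ref{thm_main}(3) hold
when $n\geq5$ and $\dim\Trans(Q)=\Delta(n-1)+2$?
\end{problem}

\end{document}
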